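# Lower bounds for moments of zeta via Riesz products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Heap–Soundararajan lower bound for the $2k$-th moment of $|\zeta(\frac12+it)|$, with its full uniformity in $k$. The truncated exponentials of earlier proofs are replaced by a product of linear factors. One construction handles every $k>0$, and the constant stays bounded away from zero as $k\to0$.

## 1. Introduction

Throughout, $T$ is large, $p$ and $q$ denote primes, and all implied constants are absolute. Write

$$\mathbb E f=\frac1T\int_T^{2T}f(t)\,dt,\qquad \zeta=\zeta(\tfrac12+it).$$

### Previous results

The bound $\mathbb E|\zeta|^{2k}\ge C_k(\log T)^{k^2}$ with some $C_k>0$ was proved by Ramachandra [Ra] for integral $2k$, by Heath-Brown [HB] for rational $k$, and by Radziwiłł and Soundararajan [RaS] for real $k\ge1$. Heap and Soundararajan [HS] proved it uniformly for $(\log T)^{-1/2}\le k\le(\log T)^{1/2-\delta}$, with

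$$C_k=C_1k\quad(k\le1),\qquad C_k=\big(C_2k^2\log(ek)\big)^{-k^2}\quad(k\ge1).$$

Their proof splits the primes into ranges defined by iterated logarithms, and models powers of $\zeta$ by truncated exponentials of high degree.

Later proofs by Arguin and Bailey [AB] and by Arguin and Creighton [AC] go through large deviations of $\log|\zeta|$. Gun, Kumar and Thakur [GKT] and Hagen [Ha] treat more general $L$-functions for fixed exponents, and [GKT] avoids twisted moments. Both keep the truncated exponentials and add Heath-Brown's convexity method. For $\zeta$ itself, [HS] is the simplest earlier proof I know.

### What is new

**Theorem.** *There are absolute constants $0<c\le1$ and $T_0$ such that, for all $T\ge T_0$ and all $k>0$,*

$$\mathbb E|\zeta|^{2k}\ \ge\ c\left(\frac{c\log T}{(k+1)^2\log(k+2)}\right)^{k^2}.$$

For $k\ge1$ this gives the bound of [HS] with $C_2=8/c^2$. For $k\le1$ it gives $C_k\gg1$ in place of $C_1k$, an improvement that [HS] says is possible with more effort. So the theorem contains Theorem 1 of [HS].

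The main contribution is the simpler proof. We keep the Hölder framework of [HS], which descends from Rudnick and Soundararajan [RuS]. However, we model $\zeta^a$ by

$$\prod_j(1+aP_j),\qquad P_j=\sum_{p\in\mathcal P_j}p^{-1/2-it},$$

where the $\mathcal P_j$ are many thin blocks of primes. This is an analogue of a Riesz product in Fourier analysis.

Here is the motivation. Put $v_j=\sum_{p\in\mathcal P_j}1/p$. Replacing $e^{aP_j}$ by $1+aP_j$ should change a mean value by a relative amount of order $v_j^2$. So we need only that $\sum v_j^2$ be bounded and that the product be a short Dirichlet polynomial. Blocks like $(X^{1/(j+1)^2},X^{1/j^2}]$, for which $v_j\approx2/j$, achieve both because $\sum j^{-2}$ converges.

This choice removes the technical parts of [HS]:

- There are no iterated logarithms or truncation parameters. The main terms are exact products, so no tails have to be estimated by Rankin's trick.
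- The high-moment estimates for large prime sums (Lemmas 1 and 2 of [HS]) are replaced by one inequality for a cubic Taylor polynomial.
- The range $k\ge1$, which is only sketched in [HS], needs no second construction.

### Inputs

We use three classical facts, all also used in [HS].

**(M)** Mertens' estimate: $\sum_{p\le x}1/p=\log\log x+O(1)$ for $x\ge2$.

**(Z)** For $T\le t\le2T$ we have $\zeta=\sum_{\ell\le T}\ell^{-1/2-it}+O(T^{-1/2})$; see [Ti, Theorem 4.11].

**(S)** There are absolute constants $c_0,C_0>0$ such that, if $A(t)=\sum_{n\le T^{1/20}}a_nn^{-1/2-it}$ with $-1\le a_n\le1$, then

$$\mathbb E|\zeta A|^2\le C_0\Big(1+\sum_{m,n}\frac{a_ma_n}{[m,n]}\log\frac{c_0T(m,n)^2}{mn}\Big).$$

Fact (S) is a weak form of the asymptotic formula of Balasubramanian, Conrey and Heath-Brown [BCH, Theorem 1], which [HS] quotes. An optional appendix proves it directly. The proof of the theorem is Sections 2–4.

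## 2. The construction

Put $\kappa=k+1$ and $K=\lceil10\kappa^2\rceil$.

**Lemma 1.** *There is a finite (possibly empty) family of disjoint nonempty finite sets $\mathcal P_j$ of primes exceeding $K$ such that, with $v_j=\sum_{p\in\mathcal P_j}1/p$, $p_j=\max\mathcal P_j$ and $V=\sum_jv_j$,*

$$v_j\le\frac3K,\qquad \sum_jv_j^2\ll\frac1K,\qquad N:=\prod_jp_j\le T^{1/20},\qquad e^V\gg\frac{\log T}{K\log K}.$$

*Proof.* Let $X=T^{\varepsilon/K}$, where $\varepsilon>0$ is a small absolute constant. For each prime $K<p\le X$ set $u(p)=\sum_{p<q\le X}1/q$, and place $p$ in the block $\mathcal P_j$ with

$$j=\lfloor Ke^{u(p)/2}\rfloor\ge K.$$

Discard the empty blocks.

Within $\mathcal P_j$ the function $u$ varies by at most $2\log(1+1/j)\le2/j$. Hence $v_j\le2/j+1/\min\mathcal P_j$, which gives the first two claims.

By (M), $\log p_j\ll e^{-u(p_j)}\log X\le(K/j)^2\log X$. Summing over $j\ge K$ gives $\log N\ll K\log X=\varepsilon\log T$. We fix $\varepsilon$ small enough that $N\le T^{1/20}$.

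Finally, $e^V\gg\log X/\log K$. This follows from (M) if $X>K$, and is trivial otherwise. ∎

With $P_j=\sum_{p\in\mathcal P_j}p^{-1/2-it}$, define

$$A=\prod_j\big(1+(k-1)P_j\big),\qquad B=\prod_j(1+kP_j),\qquad L=\prod_j(1+k^2v_j)\ge1.$$

Since $\log(1+x)\ge x-x^2$ for $x\ge0$, and $k^4\sum v_j^2\ll k^2$, we have

$$L\ge\exp\big(k^2V-O(k^2)\big).\tag{1}$$

Let $\mathcal N$ be the set of products of at most one prime from each block. This set is closed under taking divisors, and its elements are squarefree and at most $N$. With $\omega(n)$ the number of prime factors of $n$,

$$A=\sum_{n\in\mathcal N}\frac{a_n}{n^{1/2+it}},\qquad B=\sum_{n\in\mathcal N}\frac{b_n}{n^{1/2+it}},\qquad a_n=(k-1)^{\omega(n)},\quad b_n=k^{\omega(n)}.$$

All our primes exceed $\kappa^2$, so $|a_n|,|b_n|\le\sqrt n$.

## 3. Proof of the theorem

Choose exponents as follows.

| | $\lambda$ | $\mu$ | $\nu$ | $\alpha$ | $\beta$ |
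|---|---|---|---|---|---|
| $k\le2$ | $\frac14$ | $\frac{2-k}4$ | $\frac{k+1}4$ | $\frac{2k}{k+1}$ | $\frac4{k+1}$ |
| $k>2$ | $\frac1{2k}$ | $0$ | $1-\frac1{2k}$ | $\frac{2k}{2k-1}$ | $\frac{2k}{2k-1}$ |

In both rows $\lambda+\mu+\nu=1$, and

$$|\zeta AB|=\big(|\zeta|^{2k}\big)^\lambda\,\big(|\zeta A|^2\big)^\mu\,\big(|A|^\alpha|B|^\beta\big)^\nu,\tag{2}$$

$$(k-1)\alpha+k\beta=2k,\qquad \alpha+\beta=2+2\tau\ \text{ with }\ 0\le\tau\le1/\kappa.\tag{3}$$

In Section 4 we prove three estimates:

$$|\mathbb E\,\zeta A\overline B|\ge L/2,\tag{I}$$

$$\mathbb E|\zeta A|^2\ll L\quad\text{if }k\le2,\tag{II}$$

$$\mathbb E|A|^\alpha|B|^\beta\le e^{O(\kappa)}L.\tag{III}$$

Given these, Hölder's inequality applied to (2) yields

$$L/2\le\big(\mathbb E|\zeta|^{2k}\big)^\lambda\big(e^{O(\kappa)}L\big)^{1-\lambda}.$$

Since $1/\lambda\le4\kappa$, this and (1) give

$$\mathbb E|\zeta|^{2k}\ge e^{-O(\kappa^2)}L\ge e^{-O(1+k^2)}e^{k^2V}.$$

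The theorem follows from the lower bound for $e^V$ in Lemma 1. ∎

## 4. The three estimates

We shall use twice that distinct positive integers $m,n$ satisfy

$$|\log(m/n)|\ge\log(1+1/n)\ge\frac1{2n}.\tag{4}$$

### Proof of (I)

By (Z) and the bounds $|A|,|B|\le N$,

$$\mathbb E\,\zeta A\overline B=\sum_{\ell\le T}\sum_{m,n\in\mathcal N}\frac{a_mb_n}{\sqrt{\ell mn}}\,\mathbb E\Big(\frac n{\ell m}\Big)^{it}+O(N^2T^{-1/2}).$$

If $\ell m\ne n$, the mean on the right is $O(N/T)$ by (4). These terms contribute $O(N^3T^{-1/2})$ in total.

For $n\in\mathcal N$ we have $\sum_{m\mid n}a_m=b_n$. So the terms with $\ell m=n$ contribute exactly $\sum_{n\in\mathcal N}b_n^2/n=L$. Thus $\mathbb E\,\zeta A\overline B=L+O(T^{-1/3})$, and (I) follows because $L\ge1$. ∎

### Proof of (II)

Here $a:=k-1$ lies in $[-1,1]$, so (S) applies. The sum in (S) equals $Q(0)\log(c_0T)+Q'(0)$, where

$$Q(z)=\sum_{m,n\in\mathcal N}\frac{a_ma_n}{[m,n]}\Big(\frac{(m,n)^2}{mn}\Big)^z=\prod_jQ_j(z).$$

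With $p,q$ running over $\mathcal P_j$, the factors are

$$Q_j(z)=1+2a\sum_p\frac1{p^{1+z}}+a^2v_j+a^2\sum_{p\ne q}\frac1{(pq)^{1+z}}.$$

Now $2a+a^2=k^2-1$ and $v_j\le\frac12$, and the last sum has nonpositive derivative at $z=0$. Hence

$$\tfrac12\le Q_j(0)\le1+(k^2-1)v_j+v_j^2,\qquad Q_j'(0)\le2v_j\log p_j\le\log p_j.$$

It follows that $Q'(0)\le2Q(0)\log N$ and $0<Q(0)\ll e^{(k^2-1)V}$. As $K\le90$, Lemma 1 gives $e^V\gg\log T$. Therefore, by (1),

$$\mathbb E|\zeta A|^2\ll1+Q(0)\log T\ll e^{k^2V}\ll L.\qquad∎$$

### Proof of (III)

Put $\eta=1/\kappa\in(0,1)$. With $w=\kappa P_j$, the $j$-th factor of $|A|^\alpha|B|^\beta$ is

$$\phi(w)=|1+(1-2\eta)w|^\alpha\,|1+(1-\eta)w|^\beta.$$

We bound $\phi$ everywhere by a polynomial in $w$ and $\overline w$. The factors of $\eta$ in the error terms matter only for uniformity as $k\to\infty$.

**Lemma 2.** *There are an absolute constant $C$ and a polynomial $g(w)=1+k\eta w+g_2w^2+g_3w^3$, with $g_2,g_3\ll\eta$, such that*

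$$\phi(w)\le|g(w)|^2+C\eta|w|^4\qquad\text{for all }w\in\mathbb C.$$

*Proof.* On $|w|\le\frac12$ we have $\phi=|f|^2$ for the holomorphic function

$$f(w)=\exp\Big(\frac\alpha2\log\big(1+(1-2\eta)w\big)+\frac\beta2\log\big(1+(1-\eta)w\big)\Big).$$

Both logarithms equal $\log(1+w)+O(\eta)$ there. So (3) gives $f(w)=1+w+O(\eta)$, and also $f'(0)=k\eta$. By Cauchy's estimates, the $n$-th Taylor coefficient of $f(w)-1-w$ is $O(2^n\eta)$.

Let $g$ be the cubic Taylor polynomial of $f$. It has the stated form. For $|w|\le\frac14$ we have $f=g+O(\eta|w|^4)$ and $g\ll1$, which proves the inequality in that disc.

For $|w|>\frac14$, put $\rho=|1+w|+2\eta|w|\le7|w|$. By (3) and the weighted AM–GM inequality,

$$\phi(w)\le\rho^{2+2\tau}\le(1-\tau)\rho^2+\tau\rho^4\le|1+w|^2+O(\eta|w|^4).$$

In this range $g(w)-1-w\ll\eta|w|^3$, so

$$|1+w|^2\le|g(w)|^2+2|1+w|\,|g(w)-1-w|\le|g(w)|^2+O(\eta|w|^4).\qquad∎$$

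By Lemma 2, for every real $t$,

$$|A|^\alpha|B|^\beta\le W:=\prod_jW_j,\qquad W_j=|g(\kappa P_j)|^2+C\eta|\kappa P_j|^4.$$

The function $W$ is a nonnegative trigonometric polynomial, with frequencies $\log(m/n)$ where $m,n\le N^3$. Write $\langle\,\cdot\,\rangle$ for the constant term of a trigonometric polynomial.

Let $F(t)=(\sin x/x)^2$ with $x=(t-T)/T$. This Fejér kernel has integral $\pi T$, is at least $\frac12$ on $[T,2T]$, and satisfies $\int_{\mathbb R}F(t)e^{i\xi t}\,dt=0$ for $|\xi|\ge2/T$. By (4), every nonzero frequency of $W$ has size at least $1/(2N^3)\ge2/T$. Hence

$$\mathbb EW\le\frac2T\int_{\mathbb R}FW\,dt=2\pi\langle W\rangle=2\pi\prod_j\langle W_j\rangle.$$

The last equality holds by unique factorization, because the blocks are disjoint.

Unique factorization also shows that $\langle P_j^{\,m}\overline{P_j}^{\,n}\rangle=0$ for $m\ne n$, and that $\langle|P_j|^{2m}\rangle\le m!\,v_j^m$. Since $\kappa^2v_j\le1$, we get

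$$\langle W_j\rangle\le1+k^2v_j+O(\eta\kappa^4v_j^2)\le(1+k^2v_j)\exp\big(O(\kappa^3v_j^2)\big).$$

Multiplying over $j$ and using $\sum v_j^2\ll\kappa^{-2}$ gives $\mathbb EW\le e^{O(\kappa)}L$. This proves (III) and completes the proof of the theorem. ∎

## Appendix: a direct proof of (S)

A reader content to quote [BCH] may skip this. We use Plancherel's theorem in the manner of Gallagher's lemma [Ga].

Let $h=1/T$ and $\Delta(x)=\{x\}-\{x+hx\}$, where braces denote fractional parts. For $0<\operatorname{Re}s<1$ we have $\zeta(s)=-s\int_0^\infty\{x\}x^{-s-1}dx$ (see [Ti, §2.1]). Therefore

$$\int_0^\infty\Delta(x/m)\,x^{-s-1}dx=\frac{\zeta(s)}{m^s}\cdot\frac{(1+h)^s-1}s.$$

For $s=\frac12+it$ with $T\le t\le2T$, we have $(1+h)^s=e^{it/T}+O(h)$, so the last fraction has modulus $\gg1/T$. Plancherel's theorem gives

$$\mathbb E|\zeta A|^2\ll\sum_{m,n}a_ma_nJ(m,n),\qquad J(m,n)=T\int_0^\infty\Delta(x/m)\Delta(x/n)\frac{dx}{x^2}.$$

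Clearly $J(dm,dn)=J(m,n)/d$. It therefore suffices to show, for coprime $m,n$ with $r=mn\le T^{1/10}$, that

$$J(m,n)=\frac1r\log\frac{c_0T}r+O(rT^{-1/3}),\tag{5}$$

since the errors then total $O(T^{1/5-1/3})$. We split the integral at $Y=T^{2/3}$.

**The range $x\le Y$.** The interval $(x,x+hx]$ contains at most one integer. Let $\chi_m(x)$ be $1$ if it contains a multiple of $m$, and $0$ otherwise. Then $\Delta(x/m)=\chi_m(x)-hx/m$, so

$$\Delta(x/m)\Delta(x/n)=\chi_r(x)+O\big(hx\chi_1(x)+h^2x^2\big).$$

An integer $\ell$ lies in the interval exactly when $\ell/(1+h)\le x<\ell$, and the integral of $T/x^2$ over these $x$ is $1/\ell$. So this range contributes

$$\sum_{\ell\le Y,\ r\mid\ell}\frac1\ell+O\Big(\frac1Y+hY\Big)=\frac1r\Big(\log\frac Yr+\gamma\Big)+O(T^{-1/3}).$$

**The range $x>Y$.** Write $\Delta(x/m)\Delta(x/n)=\Phi(x,hx)$, where

$$\Phi(x,y)=\Big(\Big\{\frac xm\Big\}-\Big\{\frac{x+y}m\Big\}\Big)\Big(\Big\{\frac xn\Big\}-\Big\{\frac{x+y}n\Big\}\Big).$$

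The identity $\sum_{\ell\bmod m}\{(x+\ell)/m\}=\{x\}+(m-1)/2$ and the Chinese remainder theorem give

$$\sum_{\ell\bmod r}\Phi(x+\ell,y)=(\{x\}-\{x+y\})^2.$$

Hence, for fixed $y$, the integral of $\Phi(x,y)$ over any $x$-interval of length $r$ is $\psi(y):=\{y\}(1-\{y\})$.

On such an interval $y=hx$ varies by $hr$. Freezing $y$ changes $\psi$ by $O(hr)$. It also changes $\Phi$ by $O(hr)$, except on the set of measure $O(hr^2)$ where $x+y$ is within $hr$ of an integer. So the bounded function $E(x)=\Phi(x,hx)-\psi(hx)/r$ has integral $O(hr^2)$ over every interval of length $r$.

It follows that $\int_Y^xE\ll r+hrx$, and integration by parts gives $T\int_Y^\infty E(x)x^{-2}dx\ll rT^{-1/3}$. Up to this error, the range contributes

$$\frac1r\int_{hY}^\infty\psi(y)\frac{dy}{y^2}=\frac1r\Big(\log\frac TY+c_1\Big)+O(T^{-1/3})$$

for an absolute constant $c_1$, because $\psi(y)=y-y^2$ on $[0,1]$. Adding the two ranges proves (5) with $c_0=e^{\gamma+c_1}$. ∎
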